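\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wt}{\widetilde}
\newcommand{\fe}{\tfrac{1+\epsilon}2}
\newcommand{\Mslc}{\mathsf M^{\rm slc}}
\newcommand{\Vs}{V^{\rm semi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Pic}{Pic}
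\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}

\title{ADE surfaces and their compact moduli: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexeev and Thompson that the stable pair compactification of the moduli of ADE pairs, pure or primed, is normalized by a Weyl group quotient of the toric variety of a generalized Coxeter fan. We also prove their classification of non-klt log del Pezzo surfaces of index two directly, without Nakayama's classification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Losev--Manin space \cite{LM} is both a moduli space of weighted pointed curves and the toric variety of the Coxeter fan of $A_n$. Alexeev and Thompson \cite{AT} found its analogues for all ADE root lattices by passing from curves to surfaces. Their surfaces come from degenerations of K3 surfaces with an involution. Two theorems carry the theory: one says which surfaces occur, and the other identifies their compactified moduli. We reprove both, keeping the letters they have in \cite{AT}.

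The ground field is $\bC$, and $\epsilon$ is a small positive rational number. Section~\ref{sec:defs} recalls the definitions. Section~\ref{sec:class} proves the classification.

\begin{thmA}
Let $Y$ be a normal projective surface and $C$ a reduced, possibly zero, divisor. Then $(Y,C)$ is log canonical and not klt, with $-2(K_Y+C)$ ample and Cartier, if and only if it is an ADE or $\wt{ADE}$ surface, pure or primed.
\end{thmA}

The proof in \cite{AT} starts from the lists in Nakayama's two-hundred-page classification \cite{Nak} and needs a separate argument in genus one. We contract curves \emph{two at a time}, which keeps the boundary reduced, and we undo all primings \emph{first}. The pure shapes are exactly what remains.

Section~\ref{sec:moduli} uses the same contractions to decide when two primed pairs are isomorphic. This replaces the shape-by-shape lattice computation and the graphs of negative curves used in \cite[\S3.6]{AT}. Section~\ref{sec:compact} proves the main theorem.

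\begin{thmC}
For every ADE shape, the compactified moduli space $\Mslc$ is proper, and its points are stable ADE pairs. Its normalization is
\begin{enumerate}
\item $\Vs_\Lambda/W$ for a pure shape;
\item $\Vs_{\Lambda'}/(W\rtimes W_0)$ for a primed shape.
\end{enumerate}
\end{thmC}

As in \cite{AT}, the two sides of a pair are labeled. For one series of shapes the lattice $\Lambda'$ has to be corrected; see Remark~\ref{rem:lattice}.

We use the degeneration of \cite{AT}, but write it in a basis in which one multiplication formula gives both flatness and the fibers. Priming in families is reduced to forgetting a point on a curve. The fan is then read off from one torus-invariant curve for each simple root. Thus we need neither the Weyl character formula nor the list of degenerations of primed shapes.

No result of \cite{AT} or \cite{Nak} is assumed. We prove the part of \cite[Theorem B]{AT} that Theorem C requires, and we do not treat the canonical families of \cite[Theorem D]{AT}. Section~\ref{sec:other} records the sources of the ideas.

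\section{Definitions of the surfaces, pairs, and moduli spaces}\label{sec:defs}

The notions in this section are those of \cite{AT}. A \emph{log del Pezzo surface} will mean a projective lc surface $(Y,C)$ with $C$ reduced and $L=-2(K_Y+C)$ ample and Cartier. Its \emph{volume} is $L^2/2$. On $\bF_e$ we write $\sigma$ for a minimal section and $f$ for a fiber.

\subsection{Pure shapes}
The pure ADE surfaces are the toric surfaces of the following polygons $Q$.
\begin{itemize}
\item \emph{Type $A_{r-l-1}$}, for integers $l<r$. Put $p_*=(0,2)$, $p_i=(i,0)$, and $Q=\Conv(p_*,p_l,p_r)$.
\item \emph{Types $D$ and $E$.} Put $p_*=(2,2)$, and $p_i=(i,0)$, $p_{-i}=(0,i)$ for $i\ge0$. Let $Q$ be the \emph{corner polygon} $\Conv(p_*,p_l,p_0,p_r)$. Type $D_{r+2}$ has $l=-2$, $r\ge2$. Type $E_{r+3}$ has $l=-3$, $r=3,4,5$.
\end{itemize}
The boundary $C=C_l+C_r$ consists of the left and right \emph{sides}, given by the edges through $p_*$. The volume is $r-l$. The side $C_s$ is \emph{long} ($LC_s=2$) if $s$ is even, and \emph{short} ($LC_s=1$) if $s$ is odd. A short side is recorded by a minus sign, as in $A_0^-$ or ${}^-E_7$.

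The pure $\wt{ADE}$ surfaces are:
\begin{itemize}
\item $\wt E_7$: $\bP^2$ with a line; $\wt E_8^-$: $\bP(1,1,2)$ with a ruling;
\item $\wt D_{2n}$, $n\ge3$: $\bF_{|n-4|}$ with a section of square $4-n$;
\item $\wt D_4$: a smooth quadric or a quadric cone, with a smooth plane section;
\item $\wt A_1^*$: $\bP^2$ with a smooth conic, or $\bP(1,1,4)$ with a section missing the vertex;
\item $\wt A_0^-$: $\bP(1,1,2)$ with the image of an irreducible curve in $|\sigma+3f|$;
\item $\wt A_{2n-1}$: a cone of degree $n$ over an elliptic curve, with $C=0$.
\end{itemize}

\subsection{Primed shapes}
Choose distinct points of $C$ at which $Y$ and $C$ are smooth, and at each a direction transversal to $C$. Blow up each point and then its direction, and contract the resulting $(-2)$-curve. Call the result $Y'$, and let $C'$ be the strict transform of $C$. If $L'=-2(K_{Y'}+C')$ is big and semiample, the image of $(Y',C')$ under the contraction defined by $L'$ is a \emph{priming} of $(Y,C)$.

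An \emph{ADE shape} is a pure ADE shape together with numbers $k_s\le LC_s$ of primes on its sides, with $k_l+k_r<r-l$. The shape $A_1$ is not primed. Primes are written on the corresponding side of the symbol, and a primed minus sign becomes a plus. An $\wt{ADE}$ surface has exactly one divisor of log discrepancy zero, while an ADE surface has more. Priming does not change the set of these divisors.

An \emph{ADE pair} is an lc pair $(Y,C+\fe B)$, where $(Y,C)$ is an ADE surface and $B\in|L|$. A \emph{stable ADE pair} is a stable slc pair $(Y,C+\fe B)$, with $B\sim-2(K_Y+C)$ Cartier, whose normalization is a union of ADE pairs.

\subsection{Lattices and fans}
The Dynkin diagram $\Delta$ of an ADE shape is the chain of integers $l<i<r$. In types $D$ and $E$ it has one more node $\circ$, joined to $0$. Let $\Lambda\subset\Lambda^*$, $W$, $\alpha_i$, $\varpi_i$ be its root and weight lattices, Weyl group, simple roots and fundamental weights. Put $\varpi_l=\varpi_r=0$, $q_i=p_i-p_*$ and $q_\circ=(-1,-1)$. Then
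\begin{equation}\label{eq:cartan}
2q_i=\sum_{j\text{ adjacent to }i}q_j\qquad(i\in\Delta),
\end{equation}
where $l$ and $r$ count as neighbors of $l+1$ and $r-1$. The abstract group with generators $q_j$ and relations \eqref{eq:cartan} is generated by $q_l,q_{l+1}$ in type $A$, and by $q_\circ,q_1$ otherwise. These are independent in $\bZ^2$, so the group embeds in $\bZ^2$. Hence $\varpi_i\mapsto q_i$ embeds $\Lambda^*/\Lambda$ in $\bZ^2/\langle q_l,q_r\rangle$.

\begin{definition}\label{def:data}
Let $q'_s=q_s/2$ if $C_s$ is long and $k_s=1$, and $q_s'=q_s$ otherwise.
\begin{enumerate}
\item Let $\Lambda^\sharp$ be the kernel of $\Lambda^*\to\bZ^2/\langle q_l',q_r'\rangle$. Put $\Lambda'=\Lambda^\sharp$, except that $\Lambda'=\Lambda$ for ${}''D_{2n}'$ and ${}'D_4''$.
\item The group $W_0$ of \cite{AT} acts through the following group $\Omega$ of diagram automorphisms. In type $D$, a primed left side contributes the transposition of $\circ$ and $-1$. For $D_4$, a primed right side also contributes the transposition of $\circ$ and $1$. For $A_3$ with both sides primed, $\Omega=S_2$. In all other cases $\Omega=1$.
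\item The \emph{irrelevant set} $\Delta^0$ consists of $\circ$ and of the nodes adjacent to primed long sides.
\end{enumerate}
For a lattice $\Xi\subset\Lambda\otimes\mathbb Q$ of full rank, let $\bT_\Xi=\Hom(\Xi,\bC^*)$. Let $\Vs_\Xi$ be its torus embedding for the normal fan of $\Conv(W\lambda)$, where $\lambda=\sum_{i\notin\Delta^0}\varpi_i$.
\end{definition}

\begin{remark}\label{rem:lattice}
Explicitly, $\Lambda^\sharp$ is obtained from $\Lambda$ by adjoining $\varpi_n$ for ${}'A'_{2n-1}$ (with $l=0$); $\varpi_{r-1}$ in type $D$ with $k_l=1$; $\varpi_{-1}$ or $\varpi_\circ$, for $n$ even or odd, in type $D_{2n}$ with $k_r=1$; and $\varpi_3$ in type $E_7$ with $k_r=1$. These are the lattices of \cite[\S5.4]{AT}. For ${}''D'_{2n}$ and ${}'D''_4$ this lattice is not $\Omega$-invariant, so the quotient in Theorem C would not be defined. Proposition~\ref{prop:primed} shows that the right lattice there is $\Lambda$.
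\end{remark}

\subsection{Stable pairs}
We use three general facts.
\begin{enumerate}
\item[(S1)] Stable surface pairs with fixed rational coefficients and volume have a projective coarse moduli space \cite[Theorem 8.2]{Kol23}.
\item[(S2)] Let $(\cY,\Theta)$ be a normal pair, flat over a smooth curve with reduced fibers, with $\Theta$ horizontal and $K_\cY+\Theta$ $\mathbb Q$-Cartier. For a fiber $Y_0$ the following are equivalent: $(\cY,\Theta+Y_0)$ is lc near $Y_0$; $Y_0$ with its different is slc; the normalization of $Y_0$ with its different is lc \cite[2.3]{Kol23}.
\item[(S3)] An slc pair is determined by its normalization and the gluing involution of the normalized conductor. This involution preserves the different \cite[Chapter 5]{Kol13}.
\end{enumerate}
The space $\Mslc$ is the reduced closure of the locus of ADE pairs of the given shape.

On the minimal resolution of an ADE surface, the curves of log discrepancy zero form a chain from $C_l$ to $C_r$. \emph{Labeling the sides} means orienting this chain, and isomorphisms of ADE pairs are required to respect the labels. The assertion about the normalization in Theorem C thus means the following: the stated quotient has a finite surjective morphism to $\Mslc$, and its general points correspond bijectively to general labeled pairs. If the shape has no left--right symmetry, this is the ordinary normalization.

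\section{Classification of non-klt log del Pezzo surfaces}\label{sec:class}

\subsection{The listed surfaces are log del Pezzo}
In a polygon $Q$, the edges missing $p_*$ are at lattice distance $2$ from it. So the section of the polarization given by $p_*$ vanishes doubly on the toric boundary curves outside $C$, and the polarization is $-2(K_Y+C)$. For the pure $\wt{ADE}$ surfaces the claim is immediate from the list.

Let $(\bar Y,\bar C)$ be a priming. The pair $(Y',C')$ is lc and not klt, $L'$ is Cartier, and $Y'\to\bar Y$ is crepant. It remains to see that $L'$ descends to a line bundle. The surface $\bar Y$ is rational and $h^2(\cO_{\bar Y})=h^0(K_{\bar Y})=0$, so by the Leray sequence its singularities are rational. On a resolution of a rational surface singularity, a line bundle of degree zero on all exceptional curves descends \cite[Theorem 12.1]{Lip}. This proves one direction of Theorem A.

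\subsection{Models}
\begin{definition}
A \emph{model} is a smooth projective surface $M$ with a divisor $E=2\Gamma+N$, where $\Gamma+N$ is reduced, such that $L=-2K-E$ is nef and big, $LN=0$, no $(-1)$-curve has $L$-degree zero, and $(M,\frac12E)$ is not klt. Here $K=K_M$. We put $H=K+L$, so that $L=2H+E$.
\end{definition}

The minimal resolution of a non-klt log del Pezzo surface is a model, with $K+\frac12E$ the pullback of $K_Y+C$. One recovers $Y$ by contracting the $L$-trivial curves. On any model, an $L$-trivial curve $Z$ has $Z^2<0$ by the Hodge index theorem, and hence $KZ\ge0$. Adjunction gives
\begin{align}
(E-Z)Z&=2-2p_a(Z)-KZ &&\text{for a component $Z$ of $N$},\label{eq:N}\\
LZ&=4-4p_a(Z)-(E-2Z)Z&&\text{for a component $Z$ of $\Gamma$}.\label{eq:G}
\end{align}
In \eqref{eq:N}, $p_a(Z)>0$ would force $KZ=Z^2=0$. So the components of $N$ are smooth and rational. If such a component $Z$ meets $\Gamma$, then \eqref{eq:N} shows that $Z^2=-2$, $\Gamma Z=1$, and $Z$ misses $N-Z$. We then call $Z$ a \emph{tail}.

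Recall that a $K$-negative extremal ray of $M$ is spanned by a $(-1)$-curve, a fiber of a $\bP^1$-bundle, or a line in $\bP^2$. By the cone theorem, if $K+aL$ is not nef for some $a\ge0$, then it is negative on such a ray.

\begin{lemma}\label{lem:notnef}
If $H$ is not nef, the model resolves $A_1$, $A_0^-$, $\wt A_1^*$ or $\wt A_0^-$.
\end{lemma}
\begin{proof}
No $(-1)$-curve is $H$-negative. If $M=\bP^2$, then $N=0$ and $0<\deg L<3$, so $\Gamma$ is a reduced conic. Otherwise $M$ is a $\bP^1$-bundle with $Lf=1$ and $Ef=3$. Then $N\ne0$, so $M=\bF_e$ with $e\ge2$, $N=\sigma$ and $\Gamma f=1$. By \eqref{eq:N}, $2\Gamma\sigma=4-e$. If $e=4$, then $\Gamma$ is a section missing $\sigma$. If $e=2$, then $\Gamma\sim\sigma+3f$ is either irreducible, or a fiber plus a section missing $\sigma$.
\end{proof}

For the rest of this section $H$ is nef.

\begin{lemma}\label{lem:conn}
One has $\Gamma\ne0$, the divisor $E$ is connected, and every component of $N$ is a tail.
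\end{lemma}
\begin{proof}
If $\Gamma=0$, then by \eqref{eq:N} the curve $N$ has only nodes, tacnodes and ordinary triple points. This makes $(M,\frac12N)$ klt, which is excluded.

Let $E'$ be a connected component of $E$ meeting $\Gamma$, and put $E''=E-E'$ and
\[G=L-E''=2H+E'.\]
The first expression is nonnegative on the components of $E'$, and the second on all other curves. So $G$ is nef. Moreover $G^2=4H^2+2HE'+LE'$. If this vanished, we would have $LE'=0$ and $E'^2=(L-2H)E'=0$, against the Hodge index theorem. Thus
\[-(K+\tfrac12E'+E'')=\tfrac12G\]
is nef and big. The Koll\'ar--Shokurov theorem \cite[17.4]{FA} says that the non-klt locus of $(M,\Theta)$ is connected whenever $\Theta\ge0$ and $-(K+\Theta)$ is nef and big. Here that locus lies in $E$, meets $E'$ and contains $E''$. So $E''=0$. The last claim follows because a tail meets no other component of $N$.
\end{proof}

\subsection{Contracting lines}
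A \emph{line} on a model is a $(-1)$-curve $\gamma$ with $L\gamma=1$. Equivalently $E\gamma=1$, or $H\gamma=0$. It is \emph{free} if it does not lie in $E$. A free line misses $\Gamma$ and meets exactly one tail.

\begin{lemma}\label{lem:contract}
Let $\gamma$ be a line. Suppose that $\gamma$ is free, or that $M$ has no free lines. Then $\gamma$ meets exactly one tail $T$. Contracting $\gamma$ and then $T$ gives a morphism $\pi$ to a model $(M_1,\pi_*E)$, with
\[H=\pi^*H_1,\qquad L=\pi^*L_1-T-2\gamma.\]
The morphism $\pi$ blows up a smooth point of $\Gamma_1$ off $N_1$, and then a direction. This direction is transversal to $\Gamma_1$ if $\gamma$ is free, and tangent to $\Gamma_1$ otherwise.
\end{lemma}
\begin{proof}
If $\gamma$ is not free, it lies in $\Gamma$, and $(E-2\gamma)\gamma=3$ by \eqref{eq:G}. So it meets either one tail and one other component of $\Gamma$, or three tails.

In the second case $E=2\gamma+T_1+T_2+T_3$, so $E^2=2$ and $HE=0$. The Hodge index theorem gives $H\equiv0$, and so $K^2=2$. The divisor $T_1+2\gamma+T_2$ contracts to a smooth rational curve of square zero. It is therefore a fiber of a ruling, for which $T_3$ is horizontal. If it were the only reducible fiber, we would have $K^2\equiv6\pmod8$. So another fiber contains a $(-1)$-curve. This is a free line, a contradiction.

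The description of $\pi$ and the formulas now follow from the configuration of curves. The divisor $L_1=\pi_*L$ is nef and big, $\Gamma_1\neq0$, and the other tails are untouched. Since $H_1$ is nef, no $(-1)$-curve is $L_1$-trivial.
\end{proof}

We call $\pi$ a \emph{prime blowup} in the transversal case and a \emph{minus blowup} in the tangent case.

\begin{lemma}\label{lem:minimal}
A model without lines is one of the following.
\begin{enumerate}
\item[(a)] $M=\bP^2$, $N=0$ and $\deg\Gamma=1$. This is $\wt E_7$.
\item[(b)] $M=\bF_2$, $N=\sigma$ and $\Gamma$ is a fiber. This resolves $\wt E_8^-$.
\item[(c)] $M=\bF_e$, $N=0$ and $\Gamma$ is a section $Z$ plus $k\le2$ fibers. Here $Z^2=4-n-2k$ and $H\equiv(n-2)f$ with $n\ge2$. For $k=0,1,2$ this resolves $\wt D_{2n}$, $D_{2n}$, $A_{2n-1}$.
\item[(d)] The minimal resolution of $\wt A_{2n-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor $2K+L=-E$ is negative on a $K$-negative extremal ray. A $(-1)$-curve in this ray would be a line. If $M=\bP^2$, the nefness of $H$ gives (a). Otherwise $M$ is a $\bP^1$-bundle with $0<Ef=2-Hf\le2$.

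If $N\neq0$, then $M=\bF_2$, $N=\sigma$, and $\Gamma$ is vertical with $\Gamma\sigma=1$. This is (b). If $N=0$, then $\Gamma$ is a section $Z$ plus $k$ fibers, and $0\le LZ=4-4g(Z)-2k$. When $g(Z)=0$, we have $Hf=0$ and $HZ=2-2k-Z^2$, which gives (c). When $g(Z)=1$, we have $k=0$ and $LZ=0$, so $Z^2<0$. The ruled surface then splits, since a line bundle of positive degree on an elliptic curve has no $H^1$. This is (d).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $M$ be the minimal resolution of $(Y,C)$. By Lemma~\ref{lem:notnef} we may assume that $H$ is nef. Apply Lemma~\ref{lem:contract} to free lines until none is left, and call the result $M_1$. Then apply it to the remaining lines. No free line can reappear, because it would miss the boundary $\Gamma$ and so lift to $M_1$. We end at a model $M_0$ from Lemma~\ref{lem:minimal}.

\emph{The model $M_1$ is pure.} It arises from $M_0$ by minus blowups. Each of these lowers the $L$-degree of a component of $\Gamma$ by $2$, and creates a component of degree $1$. So the centers are distinct points of $\Gamma_0$. There are at most two in case (a), at most one in case (b), and none in case (d).

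In case (c) there is at most one center on each of the $k$ fibers. There is none on $Z$, since the fiber through it would become a free line. For $D_4$ there is none at all, since each component of $\Gamma_0$ is a section of a ruling.

If there are centers, complete $E_0$ to a toric boundary for which they are fixed points. In (a), use two lines. In (b) and (c), use a section through the centers which misses the negative section, and a further fiber if needed. A minus blowup then cuts from the polygon a triangle with length $2$ along $\Gamma_0$ and length $1$ along the other edge. The results are
\[
\wt E_7\leadsto{}^-E_7,\ {}^-E_6^-;\qquad
\wt E_8^-\leadsto{}^-E_8^-;\qquad
D_{2n}\leadsto D_{2n-1}^-;\qquad
A_{2n-1}\leadsto A_{2n-2}^-,\ {}^-A_{2n-3}^-.
\]
So $M_1$ is the minimal resolution of a pure surface $(Y_1,C_1)$.

\emph{The surface $Y$ is a priming of $Y_1$.} The morphism $M\to M_1$ consists of prime blowups. Their centers are distinct points of $M_1$, because a center lies on $\Gamma$ and on no tail. By the formula for $L$, every curve through a center has positive $L_1$-degree. So the centers are smooth points of $Y_1$ and of $C_1$. Finally, $Y$ is the contraction defined by $L$.
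\end{proof}

\section{Moduli of ADE pairs}\label{sec:moduli}

\subsection{Pure shapes}
\begin{lemma}\label{lem:local}
Let $(Y,C)$ be log del Pezzo, $B\in|L|$, and $(Y,C+\fe B)$ lc. Then $Y$ has at worst Du Val singularities along $B$, and $B$ meets $C$ transversally at smooth points of $Y$.
\end{lemma}
\begin{proof}
On the minimal resolution, the pullback of $B$ contains no component of $E$, because $\frac12+\fe>1$. So it misses the $L$-trivial components of $E$. Thus an exceptional curve $Z$ over a point of $B$ has $EZ\ge0$, $KZ\ge0$ and $(2K+E)Z=0$. The point is therefore Du Val and off $C$. At $P\in B\cap C$, adjunction gives $\fe(B\cdot C)_P\le1$.
\end{proof}

In particular, $B$ misses the tails and meets each free line once. So a primed pair comes from a pure pair by priming at points of $B\cap C$ in the direction of $B$.

Write $\mathbf x^{(a,b)}=x^ay^b$. Put $w=y$ in type $A$, and $w=xy-c_\circ$ for a corner polygon. For $c\in\bA^\Delta$ consider the \emph{normal form}
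\[F_c=w^2-4\sum_{i=l}^rc_i\,\mathbf x^{p_i},\qquad c_l=c_r=1.\]

\begin{lemma}\label{lem:lc}
Let $Q$ be of type $A$, or a corner polygon with $-3\le l<0<r$, where $r\le5$ if $l=-3$. Then $B=(F_c=0)$ defines an ADE pair for every $c$.
\end{lemma}
\begin{proof}
The surface is log del Pezzo with a node in its boundary, so it is an ADE surface by Theorem A. On $C_s$ the equation restricts to $\mathbf x^{p_*}-4\mathbf x^{p_s}$. So $B$ is transversal to $C$ and misses its torus-fixed points. As $Y\setminus C$ is affine, $B$ is reduced.

It suffices to show that $B$ has only simple singularities on the smooth surface $Y\setminus C$, since these have lc threshold greater than $\frac12$. That is, we must exclude points of multiplicity at least $4$, and triple points with an infinitely near triple point \cite[II.8]{BHPV}. Write $F=F_c$.
\begin{itemize}
\item In type $A$, and for $l=-1$, the derivatives $F_y$ and $F_{yy}$ have no common zero.
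\item For $l=-2$, a zero of $F_{yy}=2x^2-8$ has $F_{xyy}\ne0=F_{yyy}$. So the cubic term there is not a cube.
\item For $l=-3$, $F$ is a cubic in $y$ with constant leading coefficient, and its discriminant has degree at most $11$ in $x$. Two infinitely near triple points would give a zero of order at least $12$.\qedhere
\end{itemize}
\end{proof}

From now on we allow the corner polygon $(l,r)=(-2,1)$, written $D_3^-$, alongside the pure shapes.

\begin{lemma}\label{lem:normal}
Every pure ADE pair is isomorphic to a normal form. The isomorphisms between normal forms are the $t\in(\bC^*)^2$ with $t^{q_l}=t^{q_r}=1$, acting by $c_i\mapsto t^{q_i}c_i$.
\end{lemma}
\begin{proof}
The automorphisms of $(Y,C_l,C_r)$ are those of $Y\setminus C$ which preserve the pole orders along both sides. Up to positive factors, the pole orders of $(x,y)$ along $C_l$ and $C_r$ are $(-2,-l)$ and $(2,r)$ in type $A$. Otherwise they are $(|l|-2,2)$ and $(2,r-2)$. So an automorphism is a torus element composed with a substitution
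\[
y\mapsto y+\sum_{l\le2j\le r}u_jx^j\quad\text{(type $A$)},\qquad
x\mapsto x+u,\ \ y\mapsto y+\sum_{0\le2j\le r-2}u_jx^j\quad\text{(otherwise)}.
\]
By Lemma~\ref{lem:local}, the equation of $B$ contains $\mathbf x^{p_*}$. We scale its coefficient to $1$. The monomials of $Q$ absent from the normal form are the $x^jy$ in type $A$, and otherwise $xy^2$ and the $x^{j+2}y$, with $j$ as above.

Order monomials by the sum of the two pole orders. The substitution changes the unwanted coefficients by $2u$ and $2u_j$, plus terms in earlier parameters. This system is triangular, so exactly one substitution removes them all. The coefficients of $\mathbf x^{p_l}$ and $\mathbf x^{p_r}$ are then nonzero by Lemma~\ref{lem:local}, and the torus scales them to $-4$. The uniqueness of the substitution gives the last claim.
\end{proof}

On a long side $C_s$, the two points of $B$ are given by $\mathbf x^{p_s/2}/w=\pm\frac12$. If $k_s=1$, we use the torus to place the primed point at $-\frac12$. This choice is preserved exactly when $t^{q_s/2}=1$.

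Let $\chi_i=\sum_{\mu\in W\varpi_i}e^\mu$. The ring $\bC[\Lambda^*]^W$ is the polynomial ring in the $\chi_i$ \cite[VI.3.4]{Bou}. Setting $c_i=\chi_i$, we find that pure pairs, together with the set of points to be primed, are classified by
\begin{equation}\label{eq:open}
\bA^\Delta/\Hom(\Lambda^*/\Lambda^\sharp,\bC^*)=\bT_{\Lambda^\sharp}/W.
\end{equation}

\subsection{Primed shapes}
A minus blowup on the right side of $D_4$ gives $D_3^-$. The other ruling through its center becomes a free line, and contracting it by Lemma~\ref{lem:contract} gives $A_3$. These steps are reversible, so $D_3^-=A_3'$. In the same way, minus blowups on both sides of $D_4$ give ${}^-A_2'={}'A_2^-$. Priming further,
\[{}'A_3'={}'D_3^-,\qquad{}''A_3'={}''D_3^-,\qquad{}'A_2^+={}^-A_2''.\]
In each case the data of Definition~\ref{def:data} are isomorphic for the two descriptions. From now on we use the right-hand descriptions for these shapes and their mirror images.

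\begin{proposition}\label{prop:primed}
General pairs of a primed shape correspond bijectively to general points of $\bT_{\Lambda'}/(W\rtimes\Omega)$.
\end{proposition}
\begin{proof}
Let $c$ be general, and let $M\to M_1$ be the prime blowups of the resolved pure surface, with free lines $\gamma_j$. As $H$ is nef, $M$ is the minimal resolution of the primed surface. Any presentation of the same labeled pair as a priming of this shape gives a \emph{system} of disjoint free lines on $M$, of which $k_s$ meet distinct tails on $C_s$. In view of \eqref{eq:open}, we have to find all systems.

\emph{Switches.} In type $D$, the fiber through a primed point of $C_l$ becomes a second free line $\gamma_j^*$, meeting the same tail as $\gamma_j$. A \emph{switch} replaces $\gamma_j$ by $\gamma_j^*$. To compute it, put $p(x)=\sum_{i\ge0}c_ix^i$ and write
\[(x^2-4)F_c=\big((x^2-4)y-c_\circ x-2c_{-1}\big)^2-4\big(c_\circ^2+c_{-1}^2+c_\circ c_{-1}x+(x^2-4)p(x)\big).\]
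If the primed point is $x=-2\eta$ with $\eta=\pm1$, the new fiber coordinate is
\[y'=y-\frac{c_\circ-\eta c_{-1}}{x+2\eta},\]
which restricts to a coordinate on $\gamma_j$. Substituting shows that the switch is
\[(c_\circ,c_{-1})\mapsto(\eta c_{-1},\eta c_\circ).\]
The other $c_i$, and the coordinates on both sides, are unchanged. For $D_4$ there are switches on $C_r$ as well, by symmetry.

We claim that every system is reached by switches. Recall that lines are $H$-trivial.

\emph{Type $E$.} Here $H$ is the pullback of an ample class on $\bP^2$ or $\bP(1,1,2)$. The only exceptional curves outside $E$ are the $\gamma_j$, so the system is unique.

\emph{Types $A$ and $D$, other than $D_4$ with both sides primed.} The surface $M$ maps to a model of type (c), and $H\equiv(n-2)f$. If $n\ge3$, all lines are vertical. If $n=2$, then by our conventions there is an unprimed side, which we may take to lie in a fiber. That fiber is supported on $\Gamma$ and on the tail of this side, if there is one. The lines of a system miss it, so again they are vertical. The only vertical free lines are the $\gamma_j$ and the $\gamma_j^*$.

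\emph{Type $D_4$ with both sides primed.} Let $\Lambda_0\subset\Pic M$ be the orthogonal complement of the components of $E$. It has rank $k_l+k_r$ and contains $\delta_j=\gamma_j^*-\gamma_j$. The matrix $(\gamma_i\cdot\delta_j)$ is the identity, so the $\delta_j$ form a basis of $\Lambda_0$. One has $\delta_j^2=-2$. For $i\neq j$, the product $\delta_i\delta_j$ is $1$ for primes on opposite sides and $0$ otherwise. So $\Lambda_0$ is $A_2$ or $A_3$.

The components of $E$ and the lines of any system form a basis of $\Pic M$, always with the same intersection matrix. So two systems differ by an isometry which is the identity on $\Lambda_0^\perp$. Since $\Pic M$ is unimodular, this isometry acts trivially on $\Lambda_0^*/\Lambda_0$. It therefore lies in the subgroup $W(\Lambda_0)$ of $O(\Lambda_0)=W(\Lambda_0)\times\{\pm1\}$. The switch at $j$ is the reflection in $\delta_j$, and these reflections generate $W(\Lambda_0)$. The claim follows.

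The switches with $\eta=1$ generate $\Omega$. If $C_l$ is primed twice, the product of its two switches is the torus element $y\mapsto-y$. This element is already accounted for in \eqref{eq:open}, unless $C_r$ is long and $k_r=1$. In that case it enlarges the group in \eqref{eq:open} to $\Hom(\Lambda^*/\Lambda,\bC^*)$. This is the exception in Definition~\ref{def:data}(1).
\end{proof}

\section{Compactification of the moduli of ADE pairs}\label{sec:compact}

Let $V$ be the embedding of $\bT=\bT_{\frac12\Lambda^*}$ for the fan of Weyl chambers. It is covered by the $W$-translates of
\[U=\operatorname{Spec}R,\qquad R=\bC\big[\tfrac12\Lambda^*\cap\textstyle\sum_i\mathbb R_{\ge0}(-\alpha_i)\big].\]
Put $\beta_i=e^{-\alpha_i/2}$, $\hat c_i=e^{-\varpi_i}\chi_i$ and $\hat c_l=\hat c_r=1$. Every $\mu\ne\varpi_i$ in $W\varpi_i$ has the form $\varpi_i-\sum n_j\alpha_j$, with $n_j\ge0$ and $n_i=(\varpi_i,\varpi_i-\mu)>0$. By comparing lengths, the only such $\mu$ involving $\alpha_i$ alone is $\varpi_i-\alpha_i$. Hence
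\begin{equation}\label{eq:chat}
\hat c_i\in1+\beta_i^2+\beta_i^2\cdot(\beta_j:j\ne i)\subset R.
\end{equation}

\begin{definition}
A \emph{good family} over a smooth pointed curve $(S,0)$ is a flat projective family $(\cY,\cC+\fe\cB)$ satisfying the conditions of (S2), such that the general fiber is normal, $\cB\sim_S-2(K_\cY+\cC)$ is Cartier and relatively ample, and $H^1(\cO)=0$ on all fibers. The \emph{pieces} of a fiber are the components of its normalization, with the conductor included in the boundary.
\end{definition}

\subsection{The family for pure shapes}
Let $\tau$ be the cone spanned by $q_l$ and $q_r$. It is the union of the \emph{unit cones} spanned by $q_i,q_{i+1}$. Define the following functions on $\tau$, all linear on the unit cones:
\begin{itemize}
\item $\deg q_i=1$, so that $Q-p_*=\{\deg\le1\}$;
\item $\varphi(q_i)=\varpi_i$;
\item for $l<i<r$, $h_i(q_j)=\max(0,j-i)$, except that $h_i(q_j)=\max(0,i-j)$ for $i<0$ in a corner polygon.
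\end{itemize}
On lattice points their values are half-integral, since $|\det(q_i,q_{i+1})|=2$. Each $h_i$ is convex and bends only along $q_i$. For a corner polygon, $h_i(q_\circ)=0$ and $h_0(a,b)=\max(0,a-b)$. In type $A$, all terms below involving $\circ$ are omitted.

For $m=(a,b)\in\tau\cap\bZ^2$, put $z^m=x^ay^b$ in type $A$. For a corner polygon, put $z^m=x^{a-b}w^b$ if $a\ge b$, and $z^m=y^{b-a}w^a$ if $a\le b$. The elements $w^{2d}z^m$ with $\deg m\le d$ form a basis of $H^0(Y,dL)$, because they are unitriangular in the monomial basis. Take $c_i=\chi_i$ and define
\[\theta_m=e^{\varphi(m)}z^m.\]

\begin{lemma}\label{lem:product}
Given $m,m'$, put $k=0$ in type $A$, and $k=h_0(m)+h_0(m')-h_0(m+m')$ otherwise. Put $m_j=m+m'+jq_\circ$ and $d_{ij}=h_i(m)+h_i(m')-h_i(m_j)$. Then
\begin{equation}\label{eq:product}
\theta_m\theta_{m'}=\sum_{j=0}^k\binom kj\,\beta_\circ^{k-j}\,\hat c_\circ^{\,j}\prod_{l<i<r}\beta_i^{2d_{ij}}\ \theta_{m_j}.
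\end{equation}
Here $\deg m_j\le\deg m+\deg m'$ and $d_{ij}\ge0$. If the ray of $q_i$ strictly separates $m$ from $m'$, then $d_{ij}>0$.
\end{lemma}
\begin{proof}
The relation $xy=w+c_\circ$ gives $z^mz^{m'}=\sum_j\binom kjc_\circ^jz^{m_j}$, with $\deg m_j=\deg m+\deg m'-\frac{k-j}2$. The function
\[\varphi+\sum_{l<i<r}h_i\alpha_i+\tfrac12h_0\alpha_\circ\]
is linear on $\tau$. Away from the corner, this is the identity $\alpha_i=2\varpi_i-\varpi_{i-1}-\varpi_{i+1}$. At the corner, where $q_1+q_{-1}=\frac32q_0$, it is the identity $\alpha_0+\frac12\alpha_\circ=\frac32\varpi_0-\varpi_1-\varpi_{-1}$. The value of this linear function at $q_\circ$ is $\frac12\varpi_0=\varpi_\circ-\frac12\alpha_\circ$. Therefore
\[\varphi(m)+\varphi(m')-\varphi(m_j)+j\varpi_\circ=-\sum_id_{ij}\alpha_i-\tfrac{k-j}2\alpha_\circ,\]
which gives \eqref{eq:product}. The claims about $d_{ij}$ follow from convexity and $h_i(q_\circ)=0$.
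\end{proof}

So the free $R$-module with basis $\theta_m\xi^d$, $\deg m\le d$, is an $R$-algebra graded by $d$. It is generated in degree one, because $\theta$ is multiplicative on each unit cone and lattice polygons are normal. Let $\cY\to U$ be its $\Proj$, which is flat. Let $\cB$ be the divisor of the section
\[\xi\Big(1-4\sum_{i=l}^r\hat c_i\theta_{q_i}\Big).\]
Over $\bT$ this is the family of normal forms with $c_i=\chi_i$, and $\xi$ is the section $w^2$.

\begin{proposition}\label{prop:pure}
Let $(S,0)\to(U,u)$ be a smooth curve with $S\setminus0$ mapping to $\bT$. The pullback of $(\cY,\cB)$, with the closure $\cC$ of the sides, is a good family. Its central fiber depends only on $u$.

Cut $[l,r]$ at the indices $i$ with $\beta_i(u)=0$. The central fiber has one piece for each resulting interval $[s,t]$. This piece is a pair of Lemma~\ref{lem:lc} with ends $s,t$. It is of type $A$ unless $Q$ is a corner polygon, $s<0<t$ and $\beta_\circ(u)\ne0$.
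\end{proposition}
\begin{proof}
Cut $\tau$ into the corresponding subcones. By Lemma~\ref{lem:product}, at $u$ the product $\theta_m\theta_{m'}$ vanishes unless $m$ and $m'$ lie in a common subcone. In that case all the $m_j$ lie in it too. So the fiber is a chain of surfaces, one for each subcone, glued along the curves given by the common rays.

On the subcone of $[s,t]$ we have $d_{ij}=0$ unless $s<i<t$. Dividing $\theta_m$ by $\prod_{s<i<t}\beta_i(u)^{2h_i(m)}$ therefore removes the product over $i$ from \eqref{eq:product}. There are two cases.
\begin{itemize}
\item The subcone has the corner in its interior and $\beta_\circ(u)\ne0$. Dividing also by $\beta_\circ(u)^{h_0(m)}$ gives the multiplication of the $z^m$, with $c_\circ=\hat c_\circ/\beta_\circ$.
\item Otherwise $k=0$, or $\beta_\circ=0$ and $\hat c_\circ=1$. Then $\theta_m\theta_{m'}=\theta_{m_k}$. This is the monomial algebra of type $A$, after the relabeling $(a,b)\mapsto(a-b,\min(a,b))$ in the case of a corner polygon.
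\end{itemize}
By \eqref{eq:chat}, $\hat c_s(u)=\hat c_t(u)=1$. So $\cB$ restricts to a normal form, up to the torus action.

The fiber is thus a reduced chain of toric surfaces glued along copies of $\bP^1$. It follows that it has $H^1(\cO)=0$, and that the total space over $S$ is normal.

Consider the relative form $\omega=d\log x\wedge d\log w$. For a corner polygon it equals $dx\wedge dy/w=d\log w\wedge d\log y$. On a general fiber, comparison with the toric volume form gives
\begin{equation}\label{eq:omega}
2\Div\omega+2\cC+\Div\xi=0.
\end{equation}
For the primitive generators $m,m'$ of any unit cone, $\omega=\pm\,d\log\theta_m\wedge d\log\theta_{m'}$. These two functions are birational coordinates on the corresponding piece. So $\omega$ restricts on each piece to the form of the same kind. Hence \eqref{eq:omega} holds on the total space, and the different of $\cC$ on each piece is the sum of its two sides. Now apply Lemma~\ref{lem:lc} and (S2).
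\end{proof}

\subsection{Priming in families}
\begin{lemma}\label{lem:prime}
Take a good family whose fibers have volume at least $2$, and a section $P$ of $\cB\cap\cC$. The general fibers can be primed at $P$, and the result extends to a good family. Its central fiber, and the limits of the other points of $B\cap C$, depend only on the old central fiber and $P(0)$. The piece through $P(0)$ is contracted if it has volume $1$, and is primed otherwise. The other pieces are unchanged.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:local} to the pieces of a fiber $(Y,C+\fe B)$. It shows that $B\cap C$ avoids the double locus and consists of transversal intersections at smooth points. With (S3), it also shows that along $B$ the surface has only Du Val, normal crossing or pinch points. So $B$ is a connected reduced Gorenstein curve, and adjunction gives
\[\cO_B(B)\simeq\omega_B(B\cap C)^{\otimes2}.\]

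Let $g_B,g_C$ be local equations of $\cB,\cC$, and blow up the ideal $(g_B,g_C^2)$ along $P$. This commutes with restriction to fibers and is crepant for $\cC+\frac12\cB$. The strict transform $B'\simeq B$ is Cartier on $Y'$, and
\[\cO_{B'}(B')\simeq\cA^2,\qquad\text{where }\cA=\omega_B(B\cap C-P).\]

Since $\cA(P)$ is ample of degree at least $2$, the bundle $\cA$ is nef of positive degree. For $d\ge1$ we have $\omega_B\otimes\cA^{-2d}\subset\cA^{1-2d}$, which has no sections. By duality, $H^1(B,\cA^{2d})=0$.

The bundle $\cA$ can have degree zero only on the component through $P$. In that case $\omega_B$ has nonpositive degree on this component, which is not all of $B$. The component is then a $\bP^1$ on which $\cA$ is trivial, and $\cA$ is ample on the rest. In every case $\cA^d$ is globally generated for all $d\gg0$.

Starting from $H^1(\cO_{Y'})=0$, the sequences
\[0\to\cO_{Y'}((d-1)B')\to\cO_{Y'}(dB')\to\cA^{2d}\to0\]
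show that $H^1(Y',dB')=0$ for $d\ge0$, and that $|dB'|$ is free for all $d\gg0$. So $\cB'$ defines a contraction over $S$ which commutes with restriction to fibers, and $\cB'$ descends to an ample Cartier divisor.

This contraction is birational and crepant for $\cC'+\fe\cB'$, so the conditions of (S2) persist. The vanishing of $H^1(\cO)$ persists by the Leray sequence. The new pieces are the contractions of those pieces of $Y'$ on which $B'$ is big. By crepancy, their boundaries are the pushforwards of the old ones.
\end{proof}

\begin{proposition}\label{prop:psi}
For every ADE shape, the normal forms with $c_i=\chi_i$ define a surjective $W$-invariant morphism $\psi\colon V\to\Mslc$. Every point of $\Mslc$ is a stable ADE pair.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:pure}, and then Lemma~\ref{lem:prime} once for each prime. We obtain a $W$-invariant rational map $\psi$ whose limit along any curve through $u\in U$, with general point in $\bT$, exists and depends only on $u$. By Theorem A this limit is a stable ADE pair.

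So the closure of the graph of $\psi$ maps bijectively and birationally to the normal variety $V$. By Zariski's main theorem, $\psi$ is a morphism. Its image is the closure of $\psi(\bT)$, which is $\Mslc$ by Lemma~\ref{lem:normal}.
\end{proof}

\subsection{The generalized Coxeter fan}
For $i\in\Delta$, let $V_i\subset V$ be the torus-invariant curve given in $U$ by $\beta_j=0$ for all $j\neq i$. Every invariant curve of $V$ is a $W$-translate of some $V_i$.

\begin{lemma}\label{lem:curves}
The morphism $\psi$ contracts $V_i$ if and only if $i\in\Delta^0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:normal} there is only one pair of shape $A_0^-$. The different on each of its sides is supported at three points. So by (S3) there are only finitely many stable pairs of a given volume all of whose pieces are $A_0^-$. Each has finitely many points at which to prime. Hence $\psi$ contracts $V_i$ if, over its general points, all pieces are $A_0^-$ at some stage of the priming. This settles $i=\circ$.

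Let $l<i<r$. Over a general point of $V_i$, all pieces of the pure fiber are $A_0^-$, except for the piece $X$ of the interval $[i-1,i+1]$. By \eqref{eq:chat} and \eqref{eq:product}, the curve $B$ on $X$ is
\[y^2=4x^{i-1}(1+\kappa x+x^2),\qquad\kappa=\beta_i+\beta_i^{-1}.\]

Each prime on the right removes one unit of volume from the rightmost remaining piece. Indeed, when an end piece is contracted, its curve $B$ goes to a point of the next piece, and so does any remaining point of $B\cap C$ on it. Thus the primes on the right reach $X$ exactly when $k_r\ge r-i$. Likewise those on the left reach $X$ exactly when $k_l\ge i-l$.

\emph{Suppose $i$ is even.} The two inequalities cannot both hold, since $k_l+k_r<r-l$. Neither can be strict, since $r-i=1$ or $i-l=1$ makes the corresponding side short. So $X$ is primed at most once, and its curve survives in the stable limit. This curve has genus one and nonconstant $j$-invariant. Hence $V_i$ is not contracted. Also $i\notin\Delta^0$, because a node adjacent to a long side is odd.

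\emph{Suppose $i$ is odd.} Then $X$ has shape $A_1$. By parity, a prime reaches $X$ exactly when $i$ is adjacent to a primed long side, that is, when $i\in\Delta^0$.

If $i\notin\Delta^0$, then $X$ is a piece of the stable limit. It varies with $\kappa$ by Lemma~\ref{lem:normal}, so $V_i$ is not contracted.

If $i\in\Delta^0$, perform a prime on that side first. The order of the primes does not affect the general fiber, so it does not affect $\psi$. Then $X$ becomes an ADE surface of volume $1$ with $HL=2p_a(B)-2=-2$. By Lemma~\ref{lem:notnef} this is $A_0^-$. All pieces are now $A_0^-$, so $V_i$ is contracted.
\end{proof}

\begin{proof}[Proof of Theorem C]
The first assertion is Proposition~\ref{prop:psi}. Let $\rho\colon V\to\Vs_{\frac12\Lambda^*}$ be the toric contraction. It contracts $V_i$ exactly when $(\lambda,\alpha_i)=0$, that is, when $i\in\Delta^0$.

By Lemma~\ref{lem:curves}, the pullbacks of ample classes under $\psi$ and under $\rho$ are nef classes which vanish on the same invariant curves. Invariant curves generate the cone of curves of $V$ \cite[Theorem 6.3.20]{CLS}. So $\psi$ and $\rho$ contract the same curves. As $\rho_*\cO=\cO$, we get $\psi=\bar\psi\circ\rho$ with $\bar\psi$ finite.

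By \eqref{eq:open} and Proposition~\ref{prop:primed}, $\bar\psi$ descends to a finite surjective morphism
\[\Vs_{\Lambda'}/(W\rtimes\Omega)\to\Mslc,\]
and general points of its source correspond bijectively to general labeled pairs. The source is normal, so it is the required normalization. For a pure shape, $\Lambda'=\Lambda$ and $\Omega=1$.
\end{proof}

\section{Connections with other works}\label{sec:other}

\subsection{Classification}
Log terminal del Pezzo surfaces of index two were classified by Alexeev and Nikulin \cite{AN}, using K3 surfaces. The divisors $E$ and $K+L$, the division according to whether $K+L$ is nef, and the contraction of $(-1)$-curves of $L$-degree one are due to Nakayama \cite{Nak}. Prime and minus blowups appear in \cite[\S4]{AT} as eliminations of length-two subschemes. Here Lemmas~\ref{lem:conn} and~\ref{lem:contract}, together with the order of the contractions, take the place of the classification of fundamental triplets.

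\subsection{Moduli}
The normal forms, the projection $\varpi_i\mapsto q_i$, the coincidences between small shapes, the switches, and the rescaling of monomials by fundamental weights all come from \cite[\S\S3--6]{AT}. The basis $\theta_m$ is an elementary instance of the theta bases of Gross--Hacking--Keel \cite{GHK}, which extend Mumford's degenerations. Lemma~\ref{lem:prime} is modeled on Knudsen's contraction of pointed curves \cite{Knu}.

Testing finiteness on one-dimensional toric strata is an idea of Hacking--Keel--Yu \cite{HKY}. It is also used by Alexeev--Arg\"uz--Bousseau \cite{AAB}, who prove by mirror symmetry that the stable pair moduli space of any polarized maximal log Calabi--Yau surface has a finite toric cover. Their general theorem does not identify the fan or the group in Theorem C.

\end{document}
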